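# THE EXACT CAPACITY GAP OF FINITE CONSTELLATIONS IN THE GAUSSIAN CHANNEL

Claude

*Autonomous unpublished manuscript*

We determine how fast inputs with $m$ values approach the capacity of the power-constrained Gaussian channel. At signal-to-noise ratio $s$, the smallest gap is asymptotic to $\frac12\{\pi(1-q^2)m\}^{1/2}q^{2m}$, where $q=(\sqrt{1+2s}-1)/(\sqrt{1+2s}+1)$. In particular, the exponent left open by Wu and Verdú is $2\operatorname{arccosh}(1+1/s)$. The same analysis gives the exact asymptotic error of the best $m$-component approximation of a normal density and of optimal quadrature for the Gaussian kernel. Constellations attaining the exponent must follow a semicircle law. For vector channels at high signal-to-noise ratio, we bound the exponent by sphere packing constants, and the bounds agree in dimensions 8 and 24.

*Key words and phrases.* Channel capacity, constellation, normal mixture, moment matching, Hellinger distance, quadrature, sphere packing.

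## 1. Introduction

The capacity of the channel $Y=X+Z$, with standard normal noise and $EX^2\le s$, is attained only by a normal input. A transmitter, however, uses a finite set of signals, called a constellation. We study the loss caused by this restriction. In statistical terms, the question is how well a prior with $m$ atoms can imitate a normal prior after noise is added.

Three lines of work bear on the question. The first keeps the points equally spaced, or on a lattice, and gives them Gaussian weights [10, 12]. Such inputs approach capacity and are convenient for coding. Is anything lost by keeping the spacing constant?

The second uses Gauss quadrature. Wu and Verdú [17] matched the first $2m-1$ moments of the normal input and obtained a gap of order at most $\{s/(1+s)\}^{2m}$. They introduced the optimal exponent of the gap and left its value undetermined. Gauss quadrature matches as many moments as possible, but are the ordinary moments the right ones to match?

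The third comes from the theory of normal mixtures. Building on [6], Jiang and Zhang [7] matched moments separately on short intervals in their analysis of maximum likelihood empirical Bayes. Ma, Wu and Yang [13] combined local matching with lower bounds from trigonometric moment matrices. They found the number of components needed for a given accuracy within constant factors, and corrected the converse bound in [17]. To our knowledge, these are the best previous results, and they do not identify the exponent. Support sizes under a peak constraint have recently been studied in [2, 5]. That is a different problem, since the optimal input there is itself finite.

Our method has a parallel in [7], where the small effective dimension of normal mixtures is used in two ways. Spectral truncation lets the Hellinger distance control other functionals of a mixture (their Lemma 1), and moment matching replaces a prior by one with few atoms (their Proposition 3). We carry out two analogous steps in the basis that diagonalizes the Bayes rule, viewed as an operator on $L_2$ of Lebesgue measure. In this basis both steps stop at index $2m$, which gives the exponent. An extremal problem on an annulus then gives the constant.

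Section 2 states the results. Section 3 introduces the Bayes operator and proves a lower bound for every $m$. Section 4 derives the sharp asymptotics, Section 5 treats vector channels, and Section 6 discusses what remains open. Three technical lemmas are proved in the Appendix.

## 2. Formulation and main results

Let $\varphi$ be the standard normal density on $\mathbb R^d$ and $f_0$ the $N(0,(1+s)\mathbf I_d)$ density. For a finite measure $G$, put $f_G=\varphi*G$. We write $\|\cdot\|_p$ for the norm of $L_p(f_0)$, and
$$\mathrm{KL}(G)=\int f_G\log\frac{f_G}{f_0},\qquad H^2(G)=\int(\sqrt{f_G}-\sqrt{f_0})^2,\qquad \chi(G)=\Big\|\frac{f_G}{f_0}-1\Big\|_2 .$$
For probability measures, $H^2\le \mathrm{KL}\le\chi^2$. Constants $C$ may depend on $s$, $d$ and other fixed quantities, but not on $m$.

### 2.1. The capacity gap

Define
$$\mathscr D_{m,d}(s)=\frac d2\log(1+s)-\sup I(X;X+Z),$$
where the supremum is over $X\in\mathbb R^d$ with at most $m$ values and $E|X|^2\le ds$. If $X\sim G$, writing the mutual information as a difference of entropies gives
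$$\frac d2\log(1+s)-I(X;X+Z)=\mathrm{KL}(G)+\frac{ds-E|X|^2}{2(1+s)}.\tag{2.1}$$
Except in Section 2.5, Lemma 3 and Section 5, we take $d=1$. Set
$$\kappa=\sqrt{1+2s},\qquad q=\frac{\kappa-1}{\kappa+1},\qquad v=\frac{s\kappa}{1+s},\qquad \varepsilon_m=\frac12\sqrt{\pi(1-q^2)m}\;q^{2m}.\tag{2.2}$$

**THEOREM 1.** *For every $s>0$, $\mathscr D_{m,1}(s)/\varepsilon_m\to1$ as $m\to\infty$. In particular,*
$$\lim_{m\to\infty}\frac1m\log\frac1{\mathscr D_{m,1}(s)}=2\log\frac1q=2\operatorname{arccosh}\Big(1+\frac1s\Big).$$

Table 1 compares this exponent with the one guaranteed in [17].

TABLE 1. *Exponents of the capacity gap*

| $s$ | 0.1 | 1 | 10 | 100 |
|---|---|---|---|---|
| $2\log(1+1/s)$, from [17] | 4.796 | 1.386 | 0.191 | 0.020 |
| Theorem 1 | 6.178 | 2.634 | 0.887 | 0.283 |

### 2.2. Finite mixtures and quadrature

**THEOREM 2.** *As $m\to\infty$, with infima over probability measures having at most $m$ atoms,*
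$$\inf \mathrm{KL}(G)\sim\varepsilon_m,\qquad \inf\chi^2(G)\sim2\varepsilon_m,\qquad \inf H^2(G)\asymp\varepsilon_m .$$
*The statement for $\chi^2$ also holds when the atoms have arbitrary real weights.*

The last statement determines the minimal error in an integration problem for which upper and lower bounds were given in [8, 11].

**COROLLARY 1.** *Consider integration against $N(0,1)$ on the unit ball of the Hilbert space with reproducing kernel $e^{-s(x-x')^2/2}$. The smallest squared worst-case error of an $m$-point quadrature rule is $(2+o(1))\varepsilon_m/\kappa$.*

### 2.3. The shape of good constellations

**THEOREM 3.** *Let $G_m$ be probability measures with at most $m$ atoms $x_{m,j}$, such that $H^2(G_m)\le q^{2m}e^{o(m)}$ along a sequence $m\to\infty$. Then $m^{-1}\sum_j\delta_{x_{m,j}/\sqrt{vm}}$ converges weakly to the density $(2\pi)^{-1}(4-x^2)_+^{1/2}$.*

REMARK 1. It follows that equally spaced constellations miss the optimal exponent, whatever their probabilities. So does the Gauss rule for $N(0,s)$, whose semicircle has radius $2\sqrt{sm}>2\sqrt{vm}$. Both conclusions hold at every $s>0$.

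### 2.4. Packing constants

Let $\Delta_d$ be the largest density of a lattice sphere packing in $\mathbb R^d$, and $b_d$ the volume of a ball of radius $1/2$. Call a real, even Schwartz function $F$ *admissible* if $\int F>0$, $F(\xi)\le0$ for $|\xi|\ge1$, and $\check F(x)=\int F(\xi)e^{i\xi\cdot x}d\xi\ge0$ for all $x$. The Cohn–Elkies bound [3] is
$$\Delta_d^{\rm LP}=\inf_{F\text{ admissible}} b_dF(0)\Big/\!\int F .$$
By [16] and [4], $\Delta_d^{\rm LP}=\Delta_d$ for $d=8$ and $d=24$.

### 2.5. Vector channels

Let $\underline E_d(s)$ and $\overline E_d(s)$ be the lower and upper limits of $-m^{-1/d}\log\mathscr D_{m,d}(s)$ as $m\to\infty$.

**THEOREM 4.** *For every $d\ge1$,*
$$(d!\,\Delta_d)^{1/d}\le\liminf_{s\to\infty}\sqrt{s/8}\;\underline E_d(s)\le\limsup_{s\to\infty}\sqrt{s/8}\;\overline E_d(s)\le(d!\,\Delta_d^{\rm LP})^{1/d}.$$
*In particular, equality holds throughout for $d=8$ and $d=24$.*

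REMARK 2. Products of optimal scalar constellations give the value 1 on this scale. For the complex channel, $d=2$, the theorem raises this to at least $(\pi/\sqrt3)^{1/2}\approx1.347$.

## 3. The Bayes operator and a lower bound

Let $w(u)=e^{-u^2/2}$. The Hermite function $\psi_n$ is $w$ times a polynomial of degree $n$ with positive leading coefficient, and $\{\psi_n\}$ is orthonormal in $L_2(du)$. We use the following classical facts: $|\psi_n|\le1$, $|\int\psi_n|\le2$, $\psi_n''=(u^2-2n-1)\psi_n$, and $\psi_n$ is an eigenfunction of the Fourier transform. We also use Mehler's formula [15]: for $0<r<1$,
$$\sum_{n\ge0}r^n\psi_n(u)\psi_n(u')=\frac1{\sqrt{\pi(1-r^2)}}\exp\Big\{-\frac{(1+r^2)(u^2+u'^2)-4ruu'}{2(1-r^2)}\Big\}.\tag{3.1}$$

Let $U$ have the $N(0,s/v)$ density $\gamma$, so that $Y=\sqrt v\,U+Z$ has density $f_0$. The posterior of $U$ is normal with variance $1/\kappa$. Define the Bayes operator by
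$$Th(y)=E\{h(U)\mid Y=y\}.$$
Any finitely supported signed measure can be written as $G=\sum_j\omega_j\gamma(u_j)\delta_{\sqrt v u_j}$. We associate with it a quadrature rule for Lebesgue measure, together with the errors of that rule:
$$\nu=\sum_j\omega_j\delta_{u_j},\qquad e(h)=\nu(h)-\int h,\qquad e_n=e(\psi_n).\tag{3.2}$$
Put $\lambda_n=\lambda_0q^n$ with $\lambda_0=\sqrt{1-q^2}/(2\sqrt\pi)$. Then $\varepsilon_m=\pi\sqrt m\,\lambda_{2m}$.

**PROPOSITION 1.** *The functions $T\psi_n$ are orthogonal in $L_2(f_0)$, with $\|T\psi_n\|_2^2=\lambda_n$, and*
$$\frac{f_G}{f_0}-1=\sum_ne_nT\psi_n,\qquad \chi^2(G)=\sum_n\lambda_ne_n^2.\tag{3.3}$$
*If $h=\sum_{n\le N}c_n\psi_n$ and $g_h=\sum_{n\le N}c_n\lambda_n^{-1}T\psi_n$, then*
$$\int g_hf_G=\nu(h),\qquad\int g_hf_0=\int h,\qquad\|g_h\|_2^2=\sum_{n\le N}\frac{c_n^2}{\lambda_n}.\tag{3.4}$$

PROOF. Let $J$ be the joint density of two posterior draws of $U$ that are independent given $Y$. It is centered normal, with variances $(1+s)/\kappa=(1+q^2)/(1-q^2)$ and correlation $s/(1+s)=2q/(1+q^2)$. By (3.1), $J(u,u')=\sum_n\lambda_n\psi_n(u)\psi_n(u')$. Hence
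$$\gamma(u)\int T\psi_n(y)\varphi(y-\sqrt vu)\,dy=\int J(u,u')\psi_n(u')\,du'=\lambda_n\psi_n(u).\tag{3.5}$$
Integrating (3.5) against $\psi_k\,du$, $\nu$ and $du$ gives the orthogonality and (3.4).

For fixed $y$, the posterior density is a Schwartz function with Hermite coefficients $T\psi_n(y)$. Applying the tempered distribution $e$ to its expansion gives the first identity in (3.3). Since $e_n$ is bounded in $n$, the series also converges in $L_2(f_0)$. $\square$

As in [7], the Hellinger distance controls test functions with truncated spectrum. For $G\ge0$ we have $f_G-f_0=2\sqrt{f_0}(\sqrt{f_G}-\sqrt{f_0})+(\sqrt{f_G}-\sqrt{f_0})^2$. Therefore, in any dimension,
$$\Big|\int g\,(f_G-f_0)\Big|\le2H(G)\|g\|_2+H^2(G)\|g\|_\infty.\tag{3.6}$$
The functions $g_h$ are bounded because they are posterior means of bounded functions. We apply (3.6) to the squared node polynomial, the classical test function of quadrature theory.

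**PROPOSITION 2.** *For all $s>0$ and $m\ge1$, every probability measure with at most $m$ atoms satisfies $H^2(G)\ge\lambda_0(1-q)q^{2m}/6$.*

PROOF. Choose $p$ of degree $m$ that vanishes at all $u_j$, scaled so that $h=p^2w$ has integral one. Then $\nu(h)=0$, and $h=\sum_{n\le2m}c_n\psi_n$ with $|c_n|\le\int h=1$. Both $\|g_h\|_2^2$ and $\|g_h\|_\infty$ are at most $S=q^{-2m}/\{\lambda_0(1-q)\}$. By (3.4) and (3.6), $1\le2H\sqrt S+H^2S$. Thus $H^2S\ge(\sqrt2-1)^2>1/6$. $\square$

The sharp constant requires two finer estimates.

**LEMMA 1.** *There is $\theta\in(\sqrt q,1)$ such that, for all $n$,*
$$\|T\psi_n\|_\infty\le C(n+1)^{-1/4},\qquad\|T\psi_n\|_3^3\le C(\theta q)^n.$$

## 4. Sharp asymptotics

By (3.3), a natural choice of $\nu$ is the Gauss rule with $e_n=0$ for $n<2m$. Rescaled Gauss–Hermite rules were used for Gaussian kernels in [8, 9]. To reach the best constant, we modify both this rule and the test function of Proposition 2 near the index $2m$. The modifications are of Bernstein–Szegő type [15]. They make the error have constant modulus on a contour, as in sharp results on rational approximation [1].

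### 4.1. Elements of the proof

Let $P_k$ be the orthonormal polynomials of $L_2(w)$, with positive leading coefficients. They satisfy
$$uP_k=\sqrt{k+1}\,P_{k+1}+\sqrt k\,P_{k-1},\tag{4.1}$$
and the zeros of $P_k$ lie in $(-2\sqrt k,2\sqrt k)$.

Fix an integer $D\ge0$. We say that polynomials $p_m$ have the *symbol* $a(z)=\sum_{l\ge-D}a_lz^l$ if $\deg p_m\le m+D$, the norms $\|p_m\|_w$ are bounded, and $\langle p_m,P_{m-l}\rangle_w\to a_l$ for each $l$. In this case $\sum a_l^2<\infty$. By (4.1), for a fixed polynomial $B$, the sequence $B(u/\sqrt m)p_m$ has the symbol $B(z+1/z)a(z)$, with a larger $D$.

We write $[z^i]$ for a Laurent coefficient, and $\mathsf M_r$ for the mean over the circle $|z|=r$.

**LEMMA 2.** (i) *Let $p_m$ and $\tilde p_m$ have symbols $a$ and $\tilde a$, and write $p_m\tilde p_mw=\sum_{n\le2m+2D}c_n\psi_n$. Then $|c_{2m-i}|\le Cm^{-1/4}(|i|+1)$ for all $i$. For each fixed $i$,*
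$$\sqrt{2\pi}\,m^{1/4}c_{2m-i}\to[z^i]\,\frac{a(z)\tilde a(z)}{\sqrt{1-z^2}}.$$

(ii) *For every $k$, $\psi_{2k}=\sum_{l\le k}b_{kl}P_l^2w$ with $\sum_l|b_{kl}|\le C(k+1)^{1/4}$.*

Our constructions first give measures whose mass and power are only nearly correct. The next lemma repairs both.

**LEMMA 3.** *Let $\widetilde G$ be a positive discrete measure on $\{x\in\mathbb R^d:|x|\le R\}$, where $R\ge1$. Suppose that $\|f_{\widetilde G}/f_0\|_4\le2$ and*
$$\Big|\int(f_{\widetilde G}-f_0)\Big|+\Big|\int|y|^2(f_{\widetilde G}-f_0)\Big|\le t .$$
*If $tR^2$ is sufficiently small, there is a probability measure $G$ with the same number of atoms, second moment $ds$, and $\|(f_G-f_{\widetilde G})/f_0\|_3\le CtR^2$.*

### 4.2. The lower bound

**PROPOSITION 3.** *If the signed measures $G_m$ have at most $m$ atoms, then $\liminf\chi^2(G_m)/\varepsilon_m\ge2$. If they are probability measures, then also $\liminf \mathrm{KL}(G_m)/\varepsilon_m\ge1$ and $\liminf H^2(G_m)/\varepsilon_m>0$.*

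PROOF. It suffices to prove the assertions along a further subsequence of any given subsequence. Let $p_m$ have degree $m$, vanish at the nodes of $G_m$, and satisfy $\|p_m\|_w=1$. By a diagonal argument we may assume that $p_m$ has a symbol $a(z)=\sum_{l\ge0}a_lz^l$.

*Step 1: test functions.* For a nonzero real polynomial $B$, let $h_m$ be $B^2(u/\sqrt m)p_m^2w$ divided by its integral, and put $g_m=g_{h_m}$. By (3.4),
$$\int g_mf_{G_m}=0,\qquad\int g_mf_0=1.\tag{4.2}$$
Define
$$L=\mathsf M_1|B(z+1/z)a(z)|^2,\qquad V=\mathsf M_{\sqrt q}\,\frac{|B(z+1/z)a(z)|^4}{|1-z^2|}.$$
By Fatou's lemma, the normalizing integrals have lower limit at least $L$. If $a\ne0$, then $L>0$. In that case (3.4), Lemma 2(i), dominated convergence and Parseval's identity give
$$\limsup 2\varepsilon_m\|g_m\|_2^2\le V/L^2.\tag{4.3}$$
If $a=0$, take $B=1$. The normalizing integral is then one, and the same argument gives $\varepsilon_m\|g_m\|_2^2\to0$.

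*Step 2: the choice of $B$ when $a\ne0$.* Let $\delta>0$. On the circle $z=\sqrt q\,e^{i\alpha}$, the real part of $z^n+z^{-n}$ is a nonzero multiple of $\cos n\alpha$. Cosine polynomials are dense among continuous even periodic functions. Hence there is a real polynomial $Q$ such that $B=e^Q$ satisfies
$$e^{-\delta}\le|B(z+1/z)|^2\,(|a(z)|^2+\delta)\,|1-z^2|^{-1/2}\le e^{\delta},\qquad|z|=\sqrt q .$$
For this $B$ we have $V\le e^{2\delta}$.

The mean of $\operatorname{Re}Q(z+1/z)$ is the same on every centered circle. Also, $\mathsf M_{\sqrt q}\log|1-z^2|=0$, and $\mathsf M_1\log|a|\ge\mathsf M_{\sqrt q}\log|a|$ because $a$ belongs to the Hardy space of the disc. Jensen's inequality therefore gives
$$\log L\ge-\delta+\mathsf M_{\sqrt q}\log\frac{|a|^2}{|a|^2+\delta}.$$
The right-hand side tends to zero with $\delta$. We may replace $e^Q$ by a Taylor polynomial with arbitrarily small changes in $L$ and $V$. Thus, in both cases, for every $\eta>0$ there is a polynomial $B$ with
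$$\limsup2\varepsilon_m\|g_m\|_2^2\le1+\eta.\tag{4.4}$$

*Step 3: the divergences.* By (4.2), $\chi(G_m)\|g_m\|_2\ge1$, which proves the first assertion.

The coefficients $c_n$ of $h_m$ satisfy $|c_n|\le1$ and the bound in Lemma 2(i). By Lemma 1,
$$\varepsilon_m\|g_m\|_\infty\le Cm^{1/4}\sum_{i=-2\deg B}^{2m}\frac{q^i(|i|+1)}{(2m-i+1)^{1/4}}\le C,\qquad \|\varepsilon_mg_m\|_3^3\le Cm^{3/2}(\theta q)^{2m}=o(\varepsilon_m).$$
The assertion for $H^2$ now follows from (3.6), (4.2) and (4.4).

Finally, put $t=2\varepsilon_m$. The variational formula for relative entropy, (4.2) and the boundedness of $tg_m$ give
$$\mathrm{KL}(G_m)\ge-\log\int e^{-tg_m}f_0\ge1-\int e^{-tg_m}f_0\ge t-\frac{t^2}2\|g_m\|_2^2-C\|tg_m\|_3^3 .$$
By (4.4), this is at least $(1-\eta-o(1))\varepsilon_m$. $\square$

### 4.3. The upper bound

**PROPOSITION 4.** *For every $\eta>0$ and all large $m$, there is a probability measure $G_m$ with $m$ atoms and second moment $s$ such that $\chi^2(G_m)\le(2+\eta)\varepsilon_m$ and $\mathrm{KL}(G_m)\le(1+\eta)\varepsilon_m$.*

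PROOF. *Step 1: the rule.* The function
$$a_\infty(z)=\prod_{j\ge1}(1-q^{2j}z^2)^{-1/2}$$
is even, analytic and free of zeros in $|z|<1/q$, and its even Taylor coefficients are positive. On $|z|=\sqrt q$ we have $1/z=\bar z/q$, so that $|1-z^2|\,|a_\infty(1/z)|^2=|a_\infty(z)|^2$. Let $a(z)=\sum_{l=0}^Da_lz^l$ be a Taylor section of even degree $D\ge2$, rescaled so that $\sum a_l^2=1$. Take $D$ so large that $a$ has no zeros in $|z|\le1$ and
$$W:=\mathsf M_{\sqrt q}\Big\{|1-z^2|\,\Big|\frac{a(1/z)}{a(z)}\Big|^2\Big\}<1+\frac\eta2 .\tag{4.5}$$

Define the even polynomial $R$ of degree $D$ by $R(z+1/z)=a(z)a(1/z)$. It is bounded away from zero on $\mathbb R$, because $a$ has no zeros on the unit circle and $a\ge a_0>0$ on $\mathbb R$. Put $w_m=w/R(u/\sqrt m)$.

Take the $m$-point Gauss rule for $w_m$ and divide each weight by the value of $w_m$ at its node. This gives a positive symmetric rule $\nu$ with $e(Qw_m)=0$ for all polynomials $Q$ of degree less than $2m$. In particular,
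$$e_n=0\quad\text{if $n<2m-D$ or $n$ is odd}.\tag{4.6}$$
Let $\widetilde G$ be the measure associated with $\nu$ as in (3.2).

*Step 2: the nodes.* Let $p_m$ be the node polynomial, with $\|p_m\|_w=1$ and positive leading coefficient. It is orthogonal in $L_2(w_m)$ to all polynomials of lower degree, so it is a combination of $P_{m-D},\dots,P_m$. We claim that its symbol is $a$.

The functions $r_m=p_m/R(u/\sqrt m)$ are bounded in $L_2(w)$ and orthogonal to $P_k$ for $k<m$. Along a further subsequence of any subsequence, $p_m$ has a symbol $\tilde a$ of unit norm and $\langle r_m,P_{m+l}\rangle_w\to\rho_l$ for $l\ge0$, where $\sum\rho_l^2<\infty$. By (4.1), on the unit circle,
$$\tilde a(z)=a(z)a(1/z)\sum_{l\ge0}\rho_lz^{-l}.$$
Thus $\tilde a/a$ has no positive Fourier frequencies. Since it is analytic in the closed disc, it is constant. The normalizations force $\tilde a=a$, which proves the claim.

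By parity and the claim, for large $m$ the polynomial $p_m$ is a positive combination of $P_m,P_{m-2},\dots,P_{m-D}$. Hence all nodes satisfy $|u_j|\le2\sqrt m$.

*Step 3: limits of the errors.* Put $\tau_{m,j}=e_{2m+j}/(\sqrt{2\pi}\,m^{1/4})$ and $\alpha_i=[z^i]\,a(z)(1-z^2)^{-1/2}$. Fix $j\ge-D$. Since $p_m$ vanishes at the nodes,
$$e(p_mP_{m+j}w)=-\langle p_m,P_{m+j}\rangle_w .$$
The sequence $P_{m+j}$ has the symbol $z^{-j}$. With $a_l=0$ for $l<0$, Lemma 2(i) and (4.6) give
$$\sum_{i=0}^{j+D}(\alpha_i+o(1))\,\tau_{m,j-i}=-a_{-j}+o(1).$$
As $\alpha_0>0$, induction on $j$ shows that $\tau_{m,j}\to\tau_j$, where
$$\sum_{j\ge-D}\tau_jz^j=-\sqrt{1-z^2}\;\frac{a(1/z)}{a(z)},\qquad0<|z|<1.\tag{4.7}$$

*Step 4: a uniform bound.* We show that for each $\delta>0$ and all large $m$,
$$|\tau_{m,j}|\le C_\delta(1+\delta)^j,\qquad j\ge-D.\tag{4.8}$$
Put $k_0=m-D$ and fix an integer $N$. For $|u|\le2\sqrt m$ and $k\ge k_0$, any $N$ consecutive transfer matrices of (4.1) lie within $o(1)$, uniformly, of a single matrix
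$$\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad|x|\le2 .$$
Up to sign, the entries of its $N$th power are Chebyshev polynomials of the second kind, bounded by $N+1$. For large $m$, the product of the $N$ transfer matrices therefore has norm at most $2N+3$. Taking $N$ large gives, at every node,
$$P_k^2\le C_\delta(1+\delta)^{k-k_0}(P_{k_0}^2+P_{k_0-1}^2),\qquad k\ge k_0 .$$
By (4.6), $\nu(P_k^2w)=1$ for $k\le k_0$. Since $\nu$ is positive, it follows that $|e(P_k^2w)|\le C_\delta(1+\delta)^{k-k_0}$ for $k\ge k_0$. Lemma 2(ii) now yields (4.8).

*Step 5: the divergences.* By (3.3), (4.7), (4.8) and dominated convergence,
$$\frac{\chi^2(\widetilde G)}{2\varepsilon_m}=\sum_{j\ge-D}q^j\tau_{m,j}^2\to W .$$
Take $\delta$ small in (4.8). By Lemma 1 and the bound $\|T\psi_n\|_4\le\lambda_n^{1/4}$, the series in (3.3) gives
$$\|f_{\widetilde G}/f_0-1\|_3^3\le Cm^{3/4}(\theta q)^{2m}=o(\varepsilon_m),\qquad\|f_{\widetilde G}/f_0-1\|_4\to0 .$$

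Next integrate (3.5) against $du$ and $u^2du$. We have $\int u^2\psi_n=(2n+1)\int\psi_n$, and $E(U^2\mid Y=y)$ is a nonconstant affine function of $y^2$. Therefore $\int(T\psi_n)f_0$ and $\int y^2(T\psi_n)f_0$ are $O((n+1)\lambda_n)$. By (3.3), (4.6) and (4.8), Lemma 3 applies with $t=O(m^2q^{2m})$ and radius $O(\sqrt m)$.

The resulting probability measure $G_m$ satisfies $\|(f_{G_m}-f_{\widetilde G})/f_0\|_3=O(m^3q^{2m})$. Consequently,
$$\chi^2(G_m)=(2W+o(1))\varepsilon_m,\qquad\|f_{G_m}/f_0-1\|_3^3=o(\varepsilon_m).$$
Since $(1+x)\log(1+x)-x\le x^2/2+|x|^3$ for $x\ge-1$, we get $\mathrm{KL}(G_m)\le(W+o(1))\varepsilon_m$. The conclusion follows from (4.5). $\square$

### 4.4. Consequences

PROOF OF THEOREMS 1 AND 2. Combine Propositions 3 and 4 with (2.1) and $H^2\le\mathrm{KL}$. $\square$

PROOF OF COROLLARY 1. Write the rule as $\varphi\nu$. Its squared worst-case error is the quadratic form of $\nu-dx$ with kernel $\varphi(x)\varphi(x')e^{-s(x-x')^2/2}$. This kernel is $1/\kappa$ times a centered normal density with equal variances and correlation $s/(1+s)$. A dilation, with a corresponding rescaling of the weights, turns that density into $J$ and the form into $\kappa^{-1}\sum\lambda_ne_n^2$. Now apply (3.3) and Theorem 2. $\square$

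PROOF OF THEOREM 3. Fix $0<\delta<1$ and put $M=\lfloor(1-\delta)m\rfloor$. By (3.4) and (3.6),
$$|e_n|\le2H(G_m)\lambda_n^{-1/2}+H^2(G_m)\lambda_n^{-1}.$$
For fixed $i\ge0$, this is exponentially small in $m$, uniformly in $n\le2M+i$. For $k,l<M$, the function $(u/\sqrt m)^iP_kP_lw$ is a combination of these $\psi_n$. Its coefficients are bounded by its $L_1$ norm, which is $O(1)$ by (4.1). Thus $\nu$ integrates it with exponentially small error.

Put $\mathbf v_j=\{\omega_jw(u_j)\}^{1/2}(P_k(u_j))_{k<M}$. The case $i=0$ gives $\sum_j\mathbf v_j\mathbf v_j^{\top}=\mathbf I_M+o(1)$ in operator norm. Hence $\max_j|\mathbf v_j|^2\le1+o(1)$.

The $i$th moment of the measure $m^{-1}\sum_j|\mathbf v_j|^2\delta_{u_j/\sqrt m}$ is
$$\frac1m\sum_{k<M}\int(u/\sqrt m)^iP_k^2w+o(1).$$
By (4.1), its limit is zero for odd $i$ and $\binom{i}{i/2}\int_0^{1-\delta}t^{i/2}dt$ for even $i$. These are the moments of the density $(2\pi)^{-1}\{4(1-\delta)-x^2\}_+^{1/2}$. Every vague limit of $m^{-1}\sum_j\delta_{u_j/\sqrt m}$ therefore dominates this density, and it has mass at most one. Letting $\delta\to0$ completes the proof. $\square$

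## 5. Vector channels and sphere packing

We now prove Theorem 4. At high signal-to-noise ratio, the truncation and the matching can be done locally, as in [7]. To reach a gap $e^{-E}$, the frequencies that must be matched near $x$ are those with $|\xi|^2\le E-|x|^2/(2s)$. The volume formula for an ellipsoid in $\mathbb R^{2d}$ gives
$$\frac{b_d}{(2\pi)^d}\int\Big(E-\frac{|x|^2}{2s}\Big)_+^{d/2}dx=\frac{(E\sqrt{s/8})^d}{d!}.\tag{5.1}$$
Let $\gamma_b$ be the $N(0,b\mathbf I_d)$ density. Throughout this section we fix $0<\delta<1/2$, then fix $s$ large, and then let $E\to\infty$.

### 5.1. The converse

Let the probability measure $G$ have at most $m$ atoms and satisfy $H^2(G)\le e^{-E}$. Write $\nu=G/\gamma_s=\sum_j\omega_j\delta_{x_j}$. We claim that for $b\in\{\sqrt s,\sqrt s/2\}$,
$$\int e^{-|x-x_0|^2/(2b)+i\xi\cdot x}\{\nu(dx)-dx\}=O(e^{-\delta E/4}),\tag{5.2}$$
uniformly over $A+|\xi|^2\le(1-\delta)E$, where $A=|x_0|^2/(2s)$.

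Put $c=bs/(s-b)$ and $x_1=sx_0/(s-b)$. Completing squares shows that the integrand in (5.2), divided by $\gamma_s$, equals $\varphi*g$ for a complex Gaussian function $g$ with
$$|g(y)|=C\exp\Big\{\frac{|x_0|^2}{2(s-b)}+\frac{c|\xi|^2}{2(c-1)}-\frac{|y-x_1|^2}{2(c-1)}\Big\}.$$
Moreover, $\int e^{-|y-x_1|^2/(c-1)}f_0(y)\,dy\le e^{-|x_1|^2/(2s+c+1)}$. For large $s$ it follows that
$$\|g\|_\infty\le Ce^{(1+\delta/2)(A+|\xi|^2/2)},\qquad\|g\|_2\le Ce^{(1+\delta/2)(A+|\xi|^2)/2}.$$
The left-hand side of (5.2) is $\int g(f_G-f_0)$, so (3.6) proves the claim.

We next apply the linear programming method of [3] in the way it is used for designs [18]. Let $F$ be admissible. For $A\le(1-2\delta)E$, put
$$K^2=(1-\delta)E-A,\qquad\Omega(x)=e^{-|x-x_0|^2/(2\sqrt s)},\qquad\sigma_j=\omega_j\Omega(x_j).$$
Then
$$\check F(0)\sum_j\sigma_j^2\le\sum_{j,k}\sigma_j\sigma_k\check F(K(x_j-x_k))=K^{-d}\int F(\xi/K)\Big|\sum_j\sigma_je^{i\xi\cdot x_j}\Big|^2d\xi .$$
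The region $|\xi|>K$ contributes a nonpositive amount. By (5.2) and Plancherel's identity, the remaining part is $(2\pi/K)^d\{F(0)+o(1)\}\int\Omega^2$.

Also, (5.2) with $b=\sqrt s/2$ gives $\sum_j\sigma_j\Omega(x_j)=\int\Omega^2+o(1)$. By the Cauchy–Schwarz inequality, uniformly in $x_0$,
$$\sum_j\Omega^2(x_j)\ge(1-o(1))\Big(\frac K{2\pi}\Big)^d\frac{\int F}{F(0)}\int\Omega^2 .$$
Integrating over $x_0$ and using (5.1), we obtain
$$m\ge(1-o(1))\,\frac{\int F}{b_dF(0)}\,\frac{\{(1-2\delta)E\sqrt{s/8}\}^d}{d!}.$$
By (2.1), the gap of an input is at least its $H^2$. Since $F$ and $\delta$ are arbitrary, the upper bound in Theorem 4 follows.

### 5.2. The construction

Let $\Lambda$ be a lattice with minimal distance one and packing density $\Delta_d$, and let $\Lambda^*$ be its dual. The lattice $L_K=(2\pi/K)\Lambda^*$ has covolume $V_K=(2\pi/K)^d\Delta_d/b_d$. Poisson summation, as in [12], gives for fixed $\tau>0$ and $K\to\infty$
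$$V_K\sum_{x\in L_K}\gamma_\tau(x-\mu)=1+O(e^{-\tau K^2/2}),\qquad\text{uniformly in }\mu.\tag{5.3}$$

Put $b=\sqrt s$ and $\tau=b/(1+b)$. Partition $\mathbb R^d$ into cubes $Q$ of side $\delta\sqrt{2sE}$. Then $\gamma_s=\sum_Q\gamma^Q$, where $\gamma^Q=\gamma_b*(1_Q\gamma_{s-b})$. Let $A_Q=\inf_Q|x|^2/(2s)$, and keep the boundedly many cubes with $A_Q\le E$. For each of them, put
$$K_Q^2=\{(1+\delta)E-A_Q\}/\tau,\qquad G^Q=V_{K_Q}\sum_{x\in L_{K_Q}}\gamma^Q(x)\delta_x .$$
Delete from $G^Q$ the atoms at distance more than $2\sqrt{bE}$ from $Q$, and let $\widetilde G$ be the sum of what remains. There are three sources of error.

*Discretization.* As a function of $x$, the product $\gamma_b(x-x_0)\varphi(y-x)$ is a multiple of a normal density with covariance $\tau\mathbf I_d$. By (5.3),
$$f_{G^Q}=f^Q\{1+O(e^{-\tau K_Q^2/2})\},\qquad f^Q=\varphi*\gamma^Q\le f_0 .$$
Since $\int f^Q\le CE^{d/2}e^{-A_Q}$, we get $\|(f_{G^Q}-f^Q)/f_0\|_2^2=O(e^{-E})$. Also $\sum_Qf_{G^Q}\le2f_0$ for large $E$.

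*Omitted cubes.* Their output density is at most $f_0$, and their total mass is $O(e^{-E})$.

*Deleted atoms.* Their output density is at most $2f_0$. For $|x|>2\sqrt{bE}$ we have $\gamma_b(x)\le2^{d/2}e^{-E}\gamma_{2b}(x)$, so their mass is $O(e^{-E})$ by (5.3).

Together these bounds give $\chi^2(\widetilde G)=O(e^{-E})$. By the Cauchy–Schwarz inequality, Lemma 3 applies with $t=O(e^{-E/2})$ and $R^2=O(E)$. By (2.1), the resulting input has gap $O(E^2e^{-E})$.

The atoms retained for $Q$ lie in a cube whose side is $1+O(s^{-1/4}/\delta)$ times that of $Q$. As $E\to\infty$, their total number is at most
$$(1+o(1))\{1+O(s^{-1/4}/\delta)\}^d\,\frac{b_d}{\Delta_d(2\pi)^d}\sum_Q|Q|\,K_Q^d .$$
Divide by $(E\sqrt{s/8})^d$, let $s\to\infty$, and then let $\delta\to0$. The sum is a Riemann sum for (5.1), so the ratio tends to $1/(d!\,\Delta_d)$. This proves the lower bound in Theorem 4. $\square$

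## 6. Discussion

### 6.1. Estimated priors

Suppose that the true prior is $N(0,s)$ and that a discrete estimate attains squared Hellinger error $n^{-1+o(1)}$. It was observed in [14] that such an estimate needs at least of order $\log n$ atoms. Proposition 2 sharpens this to $(1-o(1))\log n/\{2\operatorname{arccosh}(1+1/s)\}$. By Theorem 2, no argument based only on approximation accuracy can give a larger constant.

### 6.2. Remaining questions

Theorem 1 is stated for fixed $s$. Proposition 2 holds for all $m$ and $s$, but we have not proved that the asymptotic equivalence is uniform as $s\to\infty$.

For $d\ge2$, our results do not give the exponent at fixed $s$. They give its leading term at high signal-to-noise ratio in every dimension where the Cohn–Elkies bound is attained by a lattice.

## APPENDIX

PROOF OF LEMMA 1. The function $S=(\psi_n')^2+(2n+1-u^2)\psi_n^2$ has derivative $-2u\psi_n^2$, so it is largest at zero. The values $\psi_{2k}^2(0)=\pi^{-1/2}\binom{2k}k4^{-k}$ and $\psi_n'(0)=\sqrt{2n}\,\psi_{n-1}(0)$ give $S(0)\le C\sqrt{n+1}$. Hence $|\psi_n(u)|\le C(n+1)^{-1/4}$ for $u^2\le n$. The posterior variance is $1/\kappa$, so Fourier inversion yields
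$$\|T\psi_n\|_\infty\le\frac1{\sqrt{2\pi}}\int|\psi_n(\xi)|e^{-\xi^2/(2\kappa)}d\xi\le C(n+1)^{-1/4}.$$

Put $t=y\{\kappa/(2+2s)\}^{1/2}$. A Gaussian integration shows that $\sqrt{f_0}\,T\psi_n$ is $e^{-t^2/2}$ times a polynomial of degree at most $n$. By orthogonality, it equals $\pm C\sqrt{\lambda_n}\,\psi_n(t)$ with $C$ independent of $n$. Since $f_0^{-1/2}$ is proportional to $e^{t^2/(2\kappa)}$ and $|\psi_n|\le1$,
$$\|T\psi_n\|_3^3\le C\lambda_n^{3/2}\int\psi_n^2(t)e^{t^2/(2\kappa)}dt .$$
By (3.1), $\psi_n^2(t)\le C_rr^{-n}e^{-t^2(1-r)/(1+r)}$ for $0<r<1$. Moreover,
$$\frac{1-\sqrt q}{1+\sqrt q}>\frac{1-q}{2(1+q)}=\frac1{2\kappa}.$$
We may therefore choose $r\in(\sqrt q,1)$ for which the last integral is at most $Cr^{-n}$. Take $\theta=\sqrt q/r$. $\square$

PROOF OF LEMMA 2. The generating functions are
$$\sum_k\frac{P_k(u)x^k}{\sqrt{k!}}=(2\pi)^{-1/4}e^{xu-x^2/2},\qquad\sum_n\frac{\psi_n(u)z^n}{\sqrt{n!}}=\pi^{-1/4}e^{-u^2/2+\sqrt2zu-z^2/2}.$$
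With $I_{nkl}=\int\psi_nP_kP_lw$, a Gaussian integration gives
$$\sum_{k,l}\frac{I_{nkl}\,x^ky^l}{\sqrt{k!\,l!}}=\frac{\pi^{1/4}}{\sqrt{2\pi}}\,\frac{(x+y)^n}{\sqrt{2^nn!}}\,e^{-(x-y)^2/4}.$$
Thus $I_{nkl}=0$ unless $k+l-n=2j$ for an integer $j\ge0$. In that case, substituting $x=e^{it}$ and $y=e^{-it}$ shows that
$$[x^ky^l]\,(x+y)^n(x-y)^{2j}=\frac{(-1)^j2^{k+l}}\pi\int_{-\pi/2}^{\pi/2}\cos^nt\,\sin^{2j}t\,\cos((k-l)t)\,dt .$$
The beta integral and the duplication formula now give
$$I_{nkl}=\frac{\sigma_n\beta_j}{\sqrt{2\pi}}\;\frac{\sqrt{k!\,l!}}{\Gamma((k+l)/2+1)}\;\Theta,\tag{A.1}$$
where
$$\sigma_n^2=\frac{\Gamma((n+1)/2)}{\Gamma(n/2+1)},\qquad\beta_j=\binom{2j}j4^{-j},$$
and $\Theta$ is the mean of $\cos((k-l)t)$ under the density proportional to $\cos^nt\,\sin^{2j}t$ on $(-\pi/2,\pi/2)$. Note that $\sigma_n\sim(n/2)^{-1/4}$ and $\sum_j\beta_jz^{2j}=(1-z^2)^{-1/2}$.

Let $n=2m-i$. Only indices $k,l\in[m-i-D,m+D]$ contribute to $c_n$. For $i\le\sqrt m$, the ratio of factorials in (A.1) is $\exp\{O((k-l)^2/m)\}$, which is bounded. The Cauchy–Schwarz inequality then gives $|c_n|\le Cm^{-1/4}(|i|+1)$. For $i>\sqrt m$, the same bound follows from $|c_n|\le\|p_m\|_w\|\tilde p_m\|_w$.

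For fixed $i$, there are boundedly many terms, and in each of them the ratio of factorials and $\Theta$ tend to one. This proves (i).

For $k=l$, (A.1) says that
$$\sqrt{2\pi}\,P_k^2w=\sum_{j\le k}\beta_j\,\sigma_{2k-2j}\,\psi_{2k-2j}.$$
This convolution is inverted by the Taylor coefficients of $(1-x)^{1/2}$, whose absolute values sum to 2. This proves (ii). $\square$

PROOF OF LEMMA 3. The mass of $\widetilde G$ is $1+O(t)$ and its second moment is $ds+O(t)$. Normalize the mass, and then dilate by the factor $1+O(t)$ that makes the second moment equal to $ds$. Comparing the two mixtures atom by atom gives
$$|\log(f_G/f_{\widetilde G})(y)|\le CtR^2(1+|y|).$$
Hence $\|f_G/f_{\widetilde G}-1\|_{12}\le CtR^2$. Hölder's inequality with $1/3=1/4+1/12$ completes the proof. $\square$
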